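# Continuous Three-level Quantum Heat Engine with a Sharp Efficiency Limit Under Detuning Dissipation

Claude

*Autonomous unpublished manuscript*

## Abstract

Detuning dissipation lowers the efficiency of the continuous three-level quantum heat engine, but its optimal operation has been located only by parameter scans with a monochromatic field. This study treats the problem analytically. For arbitrary dissipation coefficients and a given field intensity, no phase or frequency modulation improves the power or efficiency of the best monochromatic field. For symmetric coupling, and for weak asymmetric coupling, the supremum of the efficiency over the field is obtained in closed form. Under explicit conditions, pulsed fields cannot exceed it either. For symmetric coupling, detuning is proved to be always harmful and a larger temperature difference always beneficial. The reported advantage of a medium temperature difference is shown to be a unique optimal temperature scale at a fixed temperature ratio. Finally, the gap to the Carnot efficiency grows as the square root of weak detuning, with an exact coefficient.

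**Keywords:** Quantum heat engine; Continuous coupling; Efficiency bound; Optimal driving; Heat leakage.

## 1 Introduction

The three-level maser is the prototype of a quantum heat engine (QHE) [1]. A hot reservoir pumps one transition, a cold reservoir empties another, and an external field extracts work from the population inversion. Geva and Kosloff [2] gave a thermodynamically consistent description in which the dissipation depends on the field. Because the field mixes the excited levels, each reservoir can also act on the transition intended for the other. This is called detuning dissipation.

Many analytical optimizations of the maser omit this effect and use high-temperature or strong-field limits [3, 4]. Heat leakage is known to degrade absorption machines [5], and coherent driving excludes the Carnot efficiency in linear response [6]. Recently, Prataviera and de Oliveira [7] solved a classical three-state rate network with one parasitic transition and showed that the power decreases with the parasitic rate. Time-dependent control has also been explored, by optimal control theory [8] and by reinforcement learning [9]. The latter found a three-level cycle that exceeds the steady-state power by switching the reservoirs and changing the energy gaps.

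The closest works are those of Bayona-Pena and Takahashi [10] and Deng et al. [11]. The former obtained the steady state with detuning dissipation and the optimal frequency of a monochromatic field. They also bounded the efficiency by the ratio of the working gap to the upper gap, a bound that does not depend on the dissipation. The latter examined nine parameter combinations in an orthogonal test. They concluded that detuning is the most influential factor, that a lower resonance benefits the efficiency, that a medium temperature difference is best, and that "quantum friction" keeps the efficiency below the Carnot value. Neither work determines the maximal efficiency analytically or considers modulated fields.

The present study supplies the maximal efficiency, extends it to modulated fields, and replaces the sampled trends with theorems, some of which correct the earlier interpretation. Section 2 introduces the model and method. Section 3 optimizes the field and then analyzes the dissipation, the temperatures, and the Carnot gap. Section 4 gives the conclusions.

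## 2 Model and Method

### 2.1 Model

With $\hbar=k_B=1$, the Hamiltonian is

$$
H(t)=\omega_{10}|1\rangle\langle1|+\omega_{20}|2\rangle\langle2|+\lambda\left(e^{i\varphi(t)}|1\rangle\langle2|+\text{h.c.}\right), \tag{1}
$$

where $\omega_{20}>\omega_{10}>0$ and $\lambda^2<\omega_{10}\omega_{20}$. Its eigenvalues are $0<\varepsilon_1<\varepsilon_2$. Define

$$
\Delta=\varepsilon_2-\varepsilon_1,\qquad \tan\theta=\frac{2\lambda}{\omega_{20}-\omega_{10}},\qquad s=\sin^2\frac\theta2,\qquad c=1-s .
$$

Then $\omega_{10}=\varepsilon_1+s\Delta$. The excited eigenprojectors are $\Pi_{2,1}=(1\pm\mathbf n\cdot\boldsymbol\sigma)/2$, where the Pauli matrices act on $(|2\rangle,|1\rangle)$. The unit vector $\mathbf n$ has polar angle $\theta$ from the axis $\mathbf z$ and azimuth $\varphi$.

A *protocol* is a periodic, continuous, piecewise smooth path $\mathbf n(t)$ with fixed gaps $\varepsilon_1,\varepsilon_2$. It has *constant intensity* if $\theta\in(0,\pi/2)$ is constant, and it is *monochromatic* if also $\varphi=\omega t$. When $\theta$ varies, the bare levels are adjusted to keep the gaps fixed.

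The state obeys the master equation used in [10, 11]:

$$
\dot\rho=-i[H,\rho]+\sum_{\alpha=c,h}\sum_{i=1,2}\gamma_\alpha(\varepsilon_i)\left(\mathcal D[L_{\alpha i}]+e^{-\beta_\alpha\varepsilon_i}\mathcal D[L_{\alpha i}^\dagger]\right)\rho . \tag{2}
$$

Here $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, $L_{ci}=|0\rangle\langle1|\Pi_i$, $L_{hi}=|0\rangle\langle2|\Pi_i$, and $\beta_c>\beta_h$. All results below concern Eq. (2). Its microscopic derivation requires weak damping, and other treatments of driven dissipation give different equations [12].

The resonant coefficients are $a_1=\gamma_c(\varepsilon_1)>0$ and $a_2=\gamma_h(\varepsilon_2)>0$. The detuning coefficients are $d_1=\gamma_h(\varepsilon_1)$ and $d_2=\gamma_c(\varepsilon_2)$. Their respective means are $a$ and $d$. The coupling is *symmetric* if $a_1=a_2$ and $d_1=d_2$. This is the setting of [11], whose factors are $D_r=a/\omega_{10}$ and $D_d=d/\omega_{10}$. As there, the coefficients are independent of the gaps and temperatures.

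The temperatures enter through

$$
\begin{gathered}
h_i=e^{-\beta_h\varepsilon_i},\qquad l_i=e^{-\beta_c\varepsilon_i},\qquad \delta_i=h_i-l_i,\qquad \delta=\delta_2-\delta_1,\\
A=h_2-l_1,\qquad B=h_1-l_2,\qquad S=h_2+l_1,\qquad L=\varepsilon_1\delta_1+\varepsilon_2\delta_2 .
\end{gathered}\tag{3}
$$

These satisfy $A<\delta_i<B$ and $A+B=\delta_1+\delta_2$.

Let $p_0,p_1,p_2$ be the eigenstate populations and $\mathbf v$ the unnormalized Bloch vector of the excited block. Write $\mathbf v=w\mathbf n+\mathbf v_\perp$, where $w=p_2-p_1$. The decay and excitation rates are

$$
g_i=a_ic+d_is,\qquad u_1=a_1cl_1+d_1sh_1,\qquad u_2=a_2ch_2+d_2sl_2 .
$$

With $\Gamma=(g_1+g_2)/2$, $j_i=u_ip_0-g_ip_i$ and $j=-\mathbf v\cdot\dot{\mathbf n}/2$, Eq. (2) gives

$$
\dot{\mathbf v}=\Delta\,\mathbf n\times\mathbf v-\Gamma\mathbf v_\perp+(j_2-j_1)\mathbf n,\qquad \dot p_1=j_1+j,\qquad \dot p_2=j_2-j. \tag{4}
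$$

Let $\langle\cdot\rangle$ denote the average over one period of a periodic solution, and set $J=\langle j\rangle=\langle j_2\rangle=-\langle j_1\rangle$. The power, the heat flow from the hot reservoir, and the heat leakage are

$$
P=\Delta J,\qquad \Phi_h=\varepsilon_2J+\Lambda,\qquad \Lambda=\big\langle s[\varepsilon_1d_1(h_1p_0-p_1)+\varepsilon_2d_2(p_2-l_2p_0)]\big\rangle . \tag{5}
$$

The system is an engine when $P>0$, and its efficiency is $\eta=P/\Phi_h$.

### 2.2 Method

By Eq. (5), maximizing the efficiency at fixed gaps means minimizing $\Lambda/J$. The method is to bound this ratio by inequalities whose remainders are time derivatives, which average to zero. This is the storage-function method of Willems [13], also used in control theory to certify optimal steady operation [14].

For constant intensity, define

$$
X_1=\langle p_1-l_1p_0\rangle,\qquad X_2=\langle h_2p_0-p_2\rangle,\qquad U_i=\delta_i\langle p_0\rangle-X_i .
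$$

Averaging Eq. (4) and using Eq. (5) gives

$$
\begin{gathered}
a_icX_i=J+d_isU_i,\qquad\text{equivalently}\qquad g_iX_i=J+d_is\delta_i\langle p_0\rangle,\\
\langle w\rangle=A\langle p_0\rangle-X_1-X_2,\qquad \Lambda=s(\varepsilon_1d_1U_1+\varepsilon_2d_2U_2).
\end{gathered}\tag{6}
$$

Equation (4) also gives $\frac12\frac{d}{dt}|\mathbf v|^2=-\Gamma|\mathbf v_\perp|^2+(\dot w+2j)w$. Therefore,

$$
\Gamma\langle|\mathbf v_\perp|^2\rangle=2\langle jw\rangle . \tag{7}
$$

## 3 Results

### 3.1 Validation of the calculations

The monochromatic solution of [10] is recovered first. In the rotating frame, the stationary transverse part of Eq. (4) is $(\Delta-\omega\cos\theta)\,\mathbf n\times\mathbf v_\perp-\Gamma\mathbf v_\perp=\omega w\,\mathbf z\times\mathbf n$. Together with Eq. (7), this yields

$$
J=kw,\qquad k=\frac{\Gamma\omega^2\sin^2\theta}{2[\Gamma^2+(\Delta-\omega\cos\theta)^2]}\le k^*=\frac{\Gamma^2+\Delta^2}{2\Gamma}\tan^2\theta . \tag{8}
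$$

Equality holds at $\omega^*=(\Gamma^2+\Delta^2)/(\Delta\cos\theta)$.

For symmetric coupling, put $g=ac+ds$, $q=ds/g$, $I=(1-q)A-qB$ and $F=1+g/(2k)$. Equations (6) and (8) give

$$
P=\frac{\Delta gI}{2F(1+S-q\delta)},\qquad \frac{\Delta}{\eta}=\varepsilon_2+q\left[\frac{2(1-q)FL}{I}-\varepsilon_1-\varepsilon_2\right]. \tag{9}
$$

At $\omega^*$, $F=1+g^2\cot^2\theta/(g^2+\Delta^2)$. The engine condition is $q<A/(A+B)$, and this threshold is below $1/2$.

Now take general coefficients and $A>0$, and let $\theta\to0$ at $\omega=\omega^*$. Then $X_i\to0$ and $s/k^*\to1/(2K)$, where $K=a+\Delta^2/a$. The efficiency tends to

$$
\boxed{\;\eta^*=\Delta\left[\varepsilon_2+\frac{a}{2(a^2+\Delta^2)}\,\frac{\varepsilon_1d_1\delta_1+\varepsilon_2d_2\delta_2}{A}\right]^{-1}\;} \tag{10}
$$

Table 1 compares direct substitutions into Eq. (10), at $\varepsilon_1=\omega_{10}$, with three maxima reported in Table 4 of [11]. The agreement suggests that $\eta^*$ is the true upper limit, which is proved next.

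Table 1. Equation (10) and the reported maximal efficiencies.

| Case in [11] | $\beta_c\omega_{10}$ | $\beta_h\omega_{10}$ | $D_r$ | $D_d$ | $\varepsilon_2/\varepsilon_1$ | $\eta^*$ | Reported |
|---|---|---|---|---|---|---|---|
| 2 | 5 | 1 | 1 | 2 | 3.5 | 0.400 | 0.401 |
| 5 | 2.5 | 0.5 | 1 | 0.5 | 4.2 | 0.671 | 0.671 |
| 9 | 1 | 0.2 | 2 | 2 | 3.7 | 0.378 | 0.378 |

### 3.2 Optimization of the external field

#### 3.2.1 Phase modulation

**Theorem 1.** *Take arbitrary dissipation coefficients and a constant intensity. Every protocol with $P>0$ satisfies $J\le k^*\langle w\rangle$. Its power and efficiency are at most those of the monochromatic field at $\omega^*$.*

*Proof.* The averaged $z$ component of Eq. (4) is

$$
2J\cos\theta=\big\langle\mathbf v_\perp\cdot[\Gamma(\mathbf z-\cos\theta\,\mathbf n)-\Delta\,\mathbf z\times\mathbf n]\big\rangle .
$$

The vectors $\mathbf z-\cos\theta\,\mathbf n$ and $\mathbf z\times\mathbf n$ are orthogonal and have length $\sin\theta$. The Cauchy–Schwarz inequality and Eq. (7) therefore give $J^2\le k^*\langle jw\rangle$.

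The population equations in Eq. (4) have constant coefficients and are driven by $j$. Since $p_0=1-p_1-p_2$, their Fourier components at any frequency $\nu\neq0$ satisfy $\hat w=-\mathcal Z\hat j$, where

$$
\mathcal Z=\frac{2i\nu+b_0}{b_1-\nu^2+i\nu(g_1+g_2+u_1+u_2)},
$$

$b_0=g_1+g_2+2u_1+2u_2$ and $b_1=g_1g_2+g_1u_2+g_2u_1$. The real part of $\mathcal Z$ has the sign of $b_0b_1+(g_1+g_2)\nu^2$, which is positive. Parseval's identity gives $\langle jw\rangle\le J\langle w\rangle$, and hence $J\le k^*\langle w\rangle$.

Put $\iota=J/\langle p_0\rangle$. By Eq. (6), $\langle w\rangle/\langle p_0\rangle$ is a decreasing affine function of $\iota$. Thus $\iota\le\iota^*$, where $\iota^*$ is the monochromatic value at $\omega^*$.

Normalization makes $1/\langle p_0\rangle$ affine in $\iota$, and it is positive at both $0$ and $\iota^*$. Therefore $J$ increases on $[0,\iota^*]$. Finally,

$$
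\frac{\Lambda}{J}=\sum_i\frac{\varepsilon_id_is}{g_i}\left(\frac{a_ic\,\delta_i}{\iota}-1\right)
$$

is nonincreasing in $\iota$. It is nonnegative at $\iota^*$, because there $U_i>\langle w\rangle>0$ by Eq. (6). ∎

#### 3.2.2 Field intensity

**Theorem 2.** *Suppose that the coupling is symmetric, or that $\Delta^2\ge a\max(3a,d)$. An engine of constant intensity exists if and only if $A>0$. The supremum of its efficiency over all intensities and phase modulations is $\eta^*$. If $d>0$, the supremum is not attained at positive power.*

*Proof.* Let $J>0$. Then $X_i>0$ by Eq. (6), and $\langle w\rangle>0$ by Theorem 1, so $A>0$. Since $\delta_i>A$,

$$
U_1>\frac{\delta_1}{A}(\langle w\rangle+X_2)>\langle w\rangle,\qquad U_2>\frac{\delta_2}{A}(\langle w\rangle+X_1)>\langle w\rangle .
$$

Equation (6) and Theorem 1 now give $a_ic(\langle w\rangle+X_i)\ge J+g_i\langle w\rangle\ge J(1+g_i/k^*)$. It follows that $sU_1>\delta_1JT_2/A$ and $sU_2>\delta_2JT_1/A$, where

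$$
T_i=\frac{s}{a_ic}+\frac{g_i\Gamma\cos^2\theta}{2a_ic^2(\Gamma^2+\Delta^2)} .
$$

It remains to prove that $2KT_i\ge1$.

For symmetric coupling, put $\zeta=a/K\in(0,1)$. Using $g\ge ac$, then $1+c\ge2c$, and then the Cauchy–Schwarz inequality,

$$
2KT_i\ge\frac{2s}{\zeta c}+\frac{\cos^2\theta}{1-\zeta(1-c^2)}\ge\frac{(2s)^2}{\zeta(1-c^2)}+\frac{\cos^2\theta}{1-\zeta(1-c^2)}\ge(2s+\cos\theta)^2=1 .
$$

In the other case, $K\ge4a$ and $ac\le\Gamma\le\Delta^2/a$. Convexity gives $\Gamma+\Delta^2/\Gamma\le K/c$. Since $a_i\le2a$ and $g_i\ge a_ic$,

$$
2KT_i\ge\frac{sK}{ac}+\cos^2\theta\ge\sin^2\theta+\cos^2\theta=1 .
$$

Thus $\Lambda/J\ge(\varepsilon_1d_1\delta_1+\varepsilon_2d_2\delta_2)/(2KA)$, strictly if $d>0$. This is the bound $\eta\le\eta^*$. Section 3.1 shows that it is approached whenever $A>0$. ∎

In the rest of this paper the coupling is symmetric.

#### 3.2.3 Pulsed fields

The leakage vanishes while the field is off, so short pulses might be expected to outperform a continuous field. The next theorem excludes this on the high-efficiency branch.

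**Theorem 3.** *Let $d>0$, and suppose that*

$$
0<A\le\min\left\{\frac{A+B}{4},\frac{L}{2(\varepsilon_1+\varepsilon_2)}\right\}. \tag{11}
$$

*Put $q_0=\min\{1/4,\;L/[2(\varepsilon_1+\varepsilon_2)\delta_1]\}$. Every protocol with $P>0$ and $q(t)\le q_0$ at all times has $\eta\le\eta^*$, however its intensity and phase are modulated.*

Condition (11) holds near the Carnot point $A=0$ and at all three points of Table 1. It implies $q_0\ge A/(A+B)$, so the allowed intensities include all those at which a monochromatic engine can operate. If $d/(a+d)\le q_0$, every protocol with $\theta\le\pi/2$ is allowed.

*Proof.* Write $Z=1+S$, $p=Zp_0$, $\mathbf V=Z\mathbf v/A$, $r_0=(A+B)/A$ and $\alpha=ac=g(1-q)$. Equation (4) becomes

$$
\dot p=g[Z-(Z-q\delta)p],\qquad \dot{\mathbf V}=\Delta\,\mathbf n\times\mathbf V-g\mathbf V+g(1-r_0q)p\,\mathbf n . \tag{12}
$$

Each auxiliary equation below is linear and damped, so it has a unique periodic solution.

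**Step 1: Reduction to a nonnegative source.** Define $\psi,\chi\ge0$ by $\dot\psi=g(qp-Z\psi)$ and $\dot\chi=g(\psi-\chi)$. Substitution shows that $p=1+\delta\psi$. It also shows that, for any constant $r$,

$$
m_r=1+\delta\chi-r(\psi+S\chi)\quad\text{solves}\quad \dot m_r=g[(1-rq)p-m_r]. \tag{13}
$$

Let $m=m_{1/q_0}$ and $f=g(1-q/q_0)p\ge0$. Let $\mathbf V^+$ solve the vector equation in Eq. (12) with source $f\mathbf n$.

Since $r_0\ge1/q_0$, the difference $\mathbf V^+-\mathbf V$ also has a nonnegative source along $\mathbf n$. Rotations preserve length, so variation of constants gives

$$
|\mathbf V^+|\le m,\qquad |\mathbf V^+-\mathbf V|\le m-m_{r_0}.
$$

With $\xi=m-\mathbf n\cdot\mathbf V^+\ge0$, it follows that $\mathbf n\cdot\mathbf V\ge m_{r_0}-\xi$. Using $2J=\langle j_2-j_1\rangle$ and Eq. (13),

$$
2ZJ/A=\langle g(m_{r_0}-\mathbf n\cdot\mathbf V)\rangle\le\langle g\xi\rangle . \tag{14}
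$$

Put $E_1=\varepsilon_1h_1-\varepsilon_2l_2$ and $E_2=\varepsilon_2h_2-\varepsilon_1l_1$. The leakage in Eq. (5) is

$$
\Lambda=\frac dZ\Big\langle s\Big[E_1p+\frac\Delta2(Z-p)+\frac{\varepsilon_1+\varepsilon_2}{2}A\,\mathbf n\cdot\mathbf V\Big]\Big\rangle .
$$

Insert the lower bound on $\mathbf n\cdot\mathbf V$ and Eq. (13), and use $(\varepsilon_1+\varepsilon_2)A\le L/2$. This gives

$$
\Lambda\ge\frac{dL}{4Z}\langle s(4M-\xi)\rangle,\qquad M=1-\Big(1-\frac{\delta E_1}{L}\Big)\psi-\Big(S-\frac{\delta E_2}{L}\Big)\chi . \tag{15}
$$

**Step 2: Population estimates.** With $\delta_+=\max(\delta,0)$,

$$
M-\frac{1+m}{2}-\delta_+\psi=\Big[\frac1{2q_0}-1+\frac{\delta E_1}{L}-\delta_+\Big]\psi+\Big[\frac{S}{2q_0}-S+\frac{\delta E_2}{L}-\frac\delta2\Big]\chi .
$$

Both brackets are nonnegative:

- If $\delta\ge0$, then $\delta E_1/L\ge-l_2$ and $E_2>0$. The brackets are at least $1-h_2$ and $S-\delta/2$, respectively.
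- If $\delta<0$, then $\delta E_1/L\ge-1$, which settles the first bracket. Since $E_2\le\varepsilon_2S$, the second is at least $S[1/(2q_0)-(\varepsilon_1+\varepsilon_2)\delta_1/L]\ge0$.

Hence $M\ge(1+m)/2+\delta_+\psi$.

Equation (13) and $S\ge\delta$ give $0\le m\le1-4\psi$. Put $\hat p=1+\delta_+\psi$. Then

$$
\hat p\ge\max(m,f/g),\qquad 1+2m\le3p\le3p\hat p,\qquad p\hat p\le1+4\delta_+\psi .
$$

Because $g=\alpha+gq$ and $f\le(\alpha-3gq)p$, these estimates yield

$$
(1+m)^2\le4M,\qquad (1+2m)g+f\hat p\le\alpha(1+2m+p\hat p)\le4\alpha M . \tag{16}
$$

**Step 3: Storage function.** Define

$$
\mathcal W=\tfrac12|\mathbf V^+-m\mathbf z|^2-(\mathbf V^+-m\mathbf z)\cdot\mathbf z,\qquad \mathbf Y=\mathbf V^+-m\mathbf n,\qquad \mu=(1+2m)g-f .
$$

Differentiating, and using $|\mathbf n-\mathbf z|^2=4s$ and $\mathbf Y\cdot\mathbf n=-\xi$, gives

$$
g\xi+\dot{\mathcal W}=-g|\mathbf Y|^2-\mathbf Y\cdot[\Delta(1+m)\,\mathbf z\times\mathbf n+\mu(\mathbf n-\mathbf z)]+2s(1+2m)(f-gm).
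$$

Add $sK\xi$ to both sides. Then add $\frac12sK(2m\xi-|\mathbf Y|^2)$ to the right side, which is nonnegative because $|\mathbf V^+|\le m$. The result is

$$
g\xi+\dot{\mathcal W}+sK\xi\le-(g+\tfrac12sK)|\mathbf Y|^2-\mathbf Y\cdot\mathbf C+2s(1+2m)(f-gm),
$$

where $\mathbf C=\Delta(1+m)\,\mathbf z\times\mathbf n+\mu(\mathbf n-\mathbf z)+sK(1+m)\mathbf n$. Its squared length is

$$
|\mathbf C|^2=4sc\Delta^2(1+m)^2+4s\mu^2+4s^2\mu K(1+m)+s^2K^2(1+m)^2 .
$$

Maximizing over $\mathbf Y$ bounds the right side by $s\mathcal N/(g+\frac12sK)$, with

$$
\mathcal N=(1+m)^2\big(c\Delta^2+\tfrac14sK^2\big)+(1+2m)g^2+f^2+sK[(1+2m)g+mf].
$$

By Eq. (16), $\mathcal N\le M[4c\Delta^2+sK^2+4\alpha(g+sK)]$. Since $c\Delta^2=\alpha(K-a)$, $g\ge\alpha$ and $\alpha\le a\le K$,

$$
4K(g+\tfrac12sK)-[4c\Delta^2+sK^2+4\alpha(g+sK)]\ge s[K^2-4\alpha(K-a)]\ge s(K-2a)^2\ge0 .
$$

Therefore, at every time,

$$
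g\xi+\dot{\mathcal W}\le sK(4M-\xi). \tag{17}
$$

Averaging Eq. (17) and combining it with Eqs. (14) and (15) gives $\Lambda\ge dLJ/(2KA)$, which is $\eta\le\eta^*$. ∎

#### 3.2.4 Selection of the optimal combination of parameters

All three temperature levels in [11] have the same ratio $\tau=\beta_c/\beta_h=5$. They differ only in the overall temperature scale. Accordingly, fix $\omega_{10}$, $\tau$, $D_r$ and $D_d$. Let $\eta_{\max}$ be the supremum of the efficiency over $\omega_{20}$, the constant intensity $\lambda$, the phase modulation, and the temperature scale.

**Corollary.** *With $\kappa(y)=D_rD_d/[D_r^2+(y-1)^2]$,*

$$
\eta_{\max}=\sup_{x>0,\;1<y<\tau}(y-1)\left[y+\frac{\kappa(y)}2\,\frac{e^{-x/\tau}-e^{-x}+y(e^{-xy/\tau}-e^{-xy})}{e^{-xy/\tau}-e^{-x}}\right]^{-1}. \tag{18}
$$

*Proof.* Put $x=\beta_c\varepsilon_1$ and $y=\varepsilon_2/\varepsilon_1$, so that $A>0$ means $y<\tau$. Since $\varepsilon_1\le\omega_{10}$, we have $ad/(a^2+\Delta^2)\ge\kappa(y)$. Theorem 2 then gives the upper bound. Each value in Eq. (18) is approached with $\beta_c\omega_{10}=x$, $\omega_{20}=y\omega_{10}$, $\omega=\omega^*$ and $\lambda\to0$. ∎

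### 3.3 Further analysis of the optimal performance

#### 3.3.1 Resonant and detuning dissipation

**Theorem 4.** *Fix the gaps and temperatures, let $A>0$, and drive at $\omega^*$.*

*(a) At every intensity in the engine regime, $P$, $\eta$ and $P\eta$ strictly decrease with $d$.*

*(b) The power maximized over $\theta$ strictly increases with $a$.*

*(c) For $d>0$, $\eta^*$ decreases with $a$ when $a<\Delta$ and increases when $a>\Delta$.*

*Proof.* (a) Increasing $d$ increases $q$, $g=ac/(1-q)$ and $F$. Moreover,

$$
\partial_q\ln\frac{I}{(1-q)(1+S-q\delta)}=-\frac{A+B}{I}+\frac1{1-q}+\frac{\delta}{1+S-q\delta}<0 . \tag{19}
$$

The inequality holds because $(A+B)/I>2/(1-q)$ and the last term is at most $1/(1-q)$. Thus $P$ decreases. The bracket in Eq. (9) increases with $q$ and $F$, and it is positive because $L>(\varepsilon_1+\varepsilon_2)A$. Thus $\eta$ decreases.

(b) Extend Eq. (9) continuously to $\theta=\pi/2$, and start from a maximizing angle. For $d>0$, increase $a$ and $\theta$ together at fixed $q$. Then $g=ds/q$ increases, while $g\cot^2\theta=d(2c-1)^2/(4qc)$ decreases. Hence $F/g=1/g+g\cot^2\theta/(g^2+\Delta^2)$ decreases, and $P$ increases.

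For $d=0$, hold $g$ fixed instead, so that $F$ decreases. In either case, once $\theta$ reaches $\pi/2$, keep it there. Then $F=1$, and a larger $a$ raises $g$ without raising $q$. By Eq. (19), $P$ continues to increase.

(c) Equation (10) depends on $a$ only through $a/(a^2+\Delta^2)$. ∎

The benefit of low resonance found in [11] therefore holds for $\eta^*$ exactly when $a<\Delta$.

Equation (10) also establishes the ranking of the two dissipation factors for $\eta^*$. The loss $1/\eta^*-\varepsilon_2/\Delta$ has logarithmic sensitivity $1$ to $d$. Its sensitivity to $a$ is $(\Delta^2-a^2)/(\Delta^2+a^2)$, which is always smaller in magnitude. The temperature is not always the least important factor, since the loss is proportional to $L/A>\varepsilon_1e^{\beta_h\Delta}$.

#### 3.3.2 Temperature difference and temperature scale

**Theorem 5.** *Fix the Hamiltonian, the monochromatic frequency and the dissipation coefficients, with $d>0$.*

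*(a) In the engine regime, $P$ and $\eta$ strictly increase when $T_h$ is raised or $T_c$ is lowered.*

*(b) Multiply both inverse temperatures by $r>0$, and suppose that the engine operates for some $r$. Each of $P$ and $\eta$ then has a unique maximizing $r\in(0,\infty)$. Within the engine regime, it increases before this point and decreases after it.*

*Both statements also hold for $\eta^*$.*

*Proof.* By Eq. (9), $\eta$ depends on the temperatures only through $I/L$, and it increases with this ratio. Likewise, $P$ is proportional to $I/N$, where

$$
N=1+qh_1+(1-q)(h_2+l_1)+ql_2 .
$$

For $\eta^*$, the relevant ratio is $I/L$ at $q=0$.

(a) Let $\partial$ denote either $-\partial_{\beta_h}$ or $\partial_{\beta_c}$. The inequalities

$$
\frac{\varepsilon_1h_1}{B}<\frac{\varepsilon_1h_1}{\delta_1}<\frac{\varepsilon_2h_2}{A},\qquad \frac{\varepsilon_2h_2}{\delta_2}<\frac{\varepsilon_2h_2}{A},\qquad \frac{\varepsilon_2l_2}{B}<\frac{\varepsilon_2l_2}{\delta_2}<\frac{\varepsilon_1l_1}{\delta_1}<\frac{\varepsilon_1l_1}{A}
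$$

follow from Eq. (3) and the fact that $\varepsilon/(e^{(\beta_c-\beta_h)\varepsilon}-1)$ decreases with $\varepsilon$. They show that $\partial\ln A$ exceeds $\partial\ln B$ and both $\partial\ln\delta_i$. Hence $\partial\ln I\ge\partial\ln A>\partial\ln L$.

Also $\partial\ln A>\partial\ln N$. For heating, $\varepsilon_2$ lies between these two quantities. For cooling, $0$ lies between them.

(b) A real exponential sum has at most as many real zeros, counted with multiplicity, as there are sign changes in its coefficients ordered by exponent [15]. Here the exponents of $1,h_1,h_2,l_1,l_2$ are strictly ordered, because $A>0$.

For $\sigma>0$, the sum $I-\sigma L$ has at most four terms and vanishes at $r=0$. It therefore has at most two positive zeros.

For $0<\sigma<1$ and $q>0$, the coefficients of $I-\sigma N$ have signs $(-,-,+,-,+)$. This sum is negative at $r=0$ and positive as $r\to-\infty$, so it also has at most two positive zeros. Larger $\sigma$ need not be considered, because $I<N$.

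Both $I/L$ and $I/N$ have nonpositive limits as $r\to\infty$. A critical point with a positive value uses up both available zeros, so it must be the strict global maximum.

It remains to exclude a supremum at $r=0$. The ratio $I/N$ vanishes there. For $I/L$, use

$$
e^{-rx}-e^{-ry}=r(y-x)\left[1-\tfrac12r(x+y)+O(r^2)\right].
$$

The midpoint $(x+y)/2$ for $A$ is below $\bar x=(\beta_c+\beta_h)(\varepsilon_1+\varepsilon_2)/4$. The midpoint for $B$ and the weighted midpoint for $L$ are above $\bar x$. Hence $I/L$ initially increases whenever its limit at $r=0$ is positive. ∎

Thus a medium temperature difference is never preferable to a larger one obtained by heating the hot reservoir or cooling the cold one. The optimum observed in [11] is the optimal temperature scale of part (b).

### 3.4 Discussion on Carnot efficiency and quantum friction

Let $\eta^C=1-1/\tau$ and $\kappa_C=\kappa(\tau)$.

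**Theorem 6.** *Let $D_d>0$.*

*(a) With $z=\tau^{-3/2}\kappa_C$,*

$$
\eta_{\max}\le\eta^C\left(\sqrt{1+z}-\sqrt z\right)^2 . \tag{20}
$$

*The ratio of the two sides tends to one as $\tau\to1$.*

*(b) As $D_d\to0$ at fixed $\tau$ and $D_r$,*

$$
\eta^C-\eta_{\max}\sim\sqrt{2\eta^C\kappa_C\min_{x>0}\Psi(x)},\qquad \Psi(x)=\frac{e^{\eta^Cx}-1+\tau(1-e^{-(\tau-1)x})}{\tau^2x}. \tag{21}
$$

*The optimal $\beta_c\omega_{10}$ tends to the unique minimizer of $\Psi$.*

*Proof.* Put $\eta_0=1-1/y$, $\epsilon=\eta^C-\eta_0$ and $\Psi(x,y)=\epsilon L/(\varepsilon_2A)$. The objective in Eq. (18) is

$$
\eta=\frac{\eta^C-\epsilon}{1+\kappa\Psi/(2\epsilon)} . \tag{22}
$$

(a) Let $b=\beta_c-\beta_h$ and $\phi=\beta_c\varepsilon_1-\beta_h\varepsilon_2$, so that $0<\phi<b\varepsilon_1$. Then

$$
\frac{\delta_1\delta_2}{A^2}=e^{-b\Delta/2}\frac{\sinh(b\varepsilon_1/2)\sinh(b\varepsilon_2/2)}{\sinh^2(\phi/2)}\ge\frac{\sinh^2(b\varepsilon_1/2)}{\sinh^2(\phi/2)}\ge\left(\frac{b\varepsilon_1}{\phi}\right)^2=\left(\frac{\eta^C}{y\epsilon}\right)^2 .
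$$

Since $L\ge2\sqrt{\varepsilon_1\varepsilon_2\delta_1\delta_2}$, it follows that $\Psi\ge2\eta^Cy^{-3/2}\ge2\eta^C\tau^{-3/2}$. Also $\kappa\ge\kappa_C$. With $u=\eta_0/\eta^C$,

$$
\frac{\eta}{\eta^C}\le\frac{u(1-u)}{1-u+z}\le\left(\sqrt{1+z}-\sqrt z\right)^2 .
$$

As $\tau\to1$ at fixed $x$ and $u$, we have $\Psi/(2\eta^C)\to1$, and both $\kappa$ and $z$ tend to $D_d/D_r$. Choosing the maximizing $u$ proves that the bound is asymptotically attained.

(b) The function $\Psi(x,y)$ extends continuously to $x=0$ and to $y=\tau$, where it equals $\Psi(x)$. The estimate $A\le xy\epsilon\,e^{-xy/\tau}$ shows that it diverges as $x\to\infty$, uniformly for $y$ near $\tau$.

Moreover, $\Psi(x)$ is a positive combination of $\int_0^1e^{\eta^Cxt}dt$ and $\int_0^1e^{-(\tau-1)xt}dt$. It is therefore strictly convex. Its initial slope is negative, so it has a unique positive minimizer.

Equation (22) gives

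$$
\eta^C-\eta=\frac{\epsilon+\eta^C\kappa\Psi/(2\epsilon)}{1+\kappa\Psi/(2\epsilon)} .
$$

Choosing the minimizing $x$ and $\epsilon^2=\eta^C\kappa_C\min\Psi/2$ attains the asymptotic value in Eq. (21).

Conversely, along any near-optimal sequence, $\epsilon\to0$ and $\kappa\Psi/\epsilon\to0$. The denominator then tends to one, while the numerator is at least $\sqrt{2\eta^C\kappa\Psi}$. Continuity and the uniform divergence give the matching lower bound and the convergence of $x$. ∎

Equation (20) has the form of the thermoelectric efficiency formula [16], with figure of merit $ZT=1/z$. For uniform coupling, $D_d=D_r$, it shows that $\eta_{\max}/\eta^C\to3-2\sqrt2$ as $\tau\to1$.

For the ratio $\tau=5$ used in [11], $\Psi$ has its minimum of about $0.178$ at $x\approx2.15$. Hence, for weak detuning,

$$
\eta^C-\eta_{\max}\approx0.53\sqrt{\frac{D_rD_d}{D_r^2+16}} .
$$

The optimal value $\beta_c\omega_{10}\approx2.15$ lies close to the medium level $2.5$, which explains why that level was selected among $1$, $2.5$ and $5$.

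Finally, [11] attributes the Carnot gap to quantum friction. Its criterion declares friction absent when the non-diagonal efficiency satisfies $0<1/\eta^{nd}<1$. For symmetric coupling, the expression for $\eta^{nd}$ in [10] reduces to

$$
\frac1{\eta^{nd}}=\frac12+\frac{q(1-q)\delta}{I}.
$$

This tends to $1/2$ as $\theta\to0$, which is precisely the limit in which the efficiency approaches its supremum. The optimal engine is therefore frictionless by that criterion, yet it remains below the Carnot efficiency. The gap arises because the leakage and the power are both of order $\theta^2$, so weakening the field cannot remove their ratio.

## 4 Conclusions

This study optimized the continuous three-level QHE with detuning dissipation analytically. The main conclusions are as follows:

1) At constant intensity, the monochromatic field at $\omega^*$ maximizes both power and efficiency among all phase modulations, for arbitrary dissipation coefficients.

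2) Equation (10) is the exact supremum of the efficiency at constant intensity, for symmetric coupling and for asymmetric coupling with $\Delta^2\ge a\max(3a,d)$. Under the conditions of Theorem 3, it is also the supremum over pulsed fields.

3) For symmetric coupling, detuning always reduces the performance. Resonance always increases the maximal power, and it lowers the efficiency limit exactly when $a<\Delta$.

4) For symmetric coupling, heating the hot reservoir or cooling the cold one always improves the performance. At a fixed temperature ratio, the power and the efficiency each have one optimal temperature scale.

5) The global efficiency optimum is given by Eq. (18). Its distance from the Carnot efficiency obeys Eqs. (20) and (21) and is caused by heat leakage.

Pulsed fields outside the conditions of Theorem 3, and cycles that vary the gaps or switch the reservoirs, are not covered by these bounds.

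## Data Availability

No experiments or simulations were performed. The last column of Table 1 is quoted from [11], and the computed values follow by substitution into the stated formulas.
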